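\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\eps{\varepsilon}
\def\phi{\varphi}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\A{{\mathcal A}}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title[Entropy of diagonal maps]{Entropy of diagonal maps beyond strong commutativity and piecewise monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Commuting surjections $f,g$ of a continuum $X$ induce a diagonal map $\Psi$ on $\varprojlim(X,f)$. Anu\v si\'c and Mouron proved that $\Ent(\Psi)=\max\{\Ent(f),\Ent(g)\}$ for strongly commuting piecewise monotone interval maps. We find a formula for $\Ent(\Psi)$ which holds for all commuting piecewise monotone surjections of any finite graph. We also prove that in their theorem piecewise monotonicity can be replaced by $C^1$ smoothness. It cannot be replaced by differentiability: for strongly commuting maps with bounded derivatives, the three entropies can be prescribed independently.
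\end{abstract}

\maketitle

\section{Introduction}

Inverse limits make it possible to describe a map on a complicated continuum by one-dimensional data, and it is natural to ask how its topological entropy can be read off from those data. Let $X$ be a continuum and let $f,g\colon X\to X$ be commuting continuous surjections. On the space
$$\varprojlim(X,f)=\{(x_0,x_1,\ldots): f(x_{i+1})=x_i \text{ for all } i\geq 0\},$$
the map which applies $g$ to each coordinate has entropy $\Ent(g)$, by a theorem of Ye \cite{Ye}. This paper is about the {\em diagonal map}
$$\Psi=\Psi_{f,g},\qquad \Psi((x_0,x_1,x_2,\ldots))=(g(x_1),g(x_2),\ldots),$$
whose entropy depends on the interaction of $f$ and $g$.

Anu\v si\'c and Mouron \cite[Proposition~3.5 and Corollary~5.5]{AM} proved that
\begin{equation}\label{eq:max}
\Ent(\Psi)=\Ent(g\circ f^{-1})=\max\{\Ent(f),\Ent(g)\}
\end{equation}
under three assumptions: $X$ is the interval $I=[0,1]$, both maps are piecewise monotone, and they {\em strongly commute}, that is, $g\circ f^{-1}=f^{-1}\circ g$. The proof rests on their classification of such pairs \cite{AM-strong}. More recently \cite{AM-kin}, they treated {\em kin}, which are pairs $f=h^a\circ\phi^n$, $g=h^b\circ\phi^m$ with $h$ a homeomorphism commuting with $\phi$. For piecewise monotone kin on the interval, $\Ent(\Psi)=|m-n|\Ent(\phi)$. Classifying all commuting piecewise monotone interval maps is Problem~1 in \cite{AM-kin}.

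Our first result computes the entropy for all these pairs without classifying them, and it holds on every graph. Let
$$D_n=D_n(f,g)=\sup_{x\in X}\max\big\{|g^n(f^{-n}(x))|,\ |f^n(g^{-n}(x))|\big\},$$
where $|\cdot|$ denotes cardinality.

\medskip
{\bf Theorem~\ref{thm:degree}.} If $f,g$ are commuting piecewise monotone surjections of a graph, then
$$\Ent(\Psi)=\lim_{n\to\infty}\frac1n\log D_n=\inf_{n\in\N}\frac1n\log D_n.$$

Both earlier formulas follow in a few lines, and so they extend to graphs. For every pair as in the theorem we also obtain
\begin{equation}\label{eq:bounds}
|\Ent(f)-\Ent(g)|\leq\Ent(\Psi)\leq\max\{\Ent(f),\Ent(g)\},
\end{equation}
and neither bound can be improved for any given values of $\Ent(f)$ and $\Ent(g)$. The upper estimate in Theorem~\ref{thm:degree} is a real counterpart of the bound of Dinh and Sibony \cite{DS} for meromorphic correspondences. When $f$ is the identity, the theorem reduces to the known description of entropy by counting preimages; see \cite{MisSl,MisRod}.

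Next we keep strong commutativity and ask how far \eqref{eq:max} extends among maps with infinitely many pieces of monotonicity. We call an interval map {\em tame} if the set of points near which it is not piecewise monotone is null for every ergodic measure, apart from measures on attracting periodic orbits. Piecewise monotone maps and $C^1$ maps are tame.

\medskip
{\bf Theorem~\ref{thm:tame}.} Formula \eqref{eq:max} holds for all strongly commuting tame surjections $f,g\colon I\to I$. In particular, it holds if each of $f,g$ is either $C^1$ or piecewise monotone.
\medskip

One would like to have \eqref{eq:max} for all continuous strongly commuting maps. This is false, and just below the class $C^1$ no relation between the three entropies survives.

\medskip
{\bf Theorem~\ref{thm:counter}.} For all $a,b,c\in[0,\infty)$ there are strongly commuting surjections $f,g\colon I\to I$, everywhere differentiable with bounded derivatives, such that $\Ent(f)=a$, $\Ent(g)=b$ and $\Ent(\Psi)=c$.
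\medskip

The main tool for Theorem~\ref{thm:tame} is a horseshoe theorem for diagonal maps, Theorem~\ref{thm:horseshoe}, which holds for arbitrary commuting surjections of the interval. It is modelled on Misiurewicz's theorem \cite{Mis}; an ergodic approach to the latter appears in Buzzi's notes \cite{Buzzi}. Two further ideas are borrowed. Bounding entropy by counting boundary points goes back to Seidler \cite{Seidler}, and extracting separated sets from trees of preimages goes back to Misiurewicz and Przytycki \cite{MisPrz}.

Section~\ref{sec:prel} fixes notation and expresses $\Ent(\Psi)$ through a sequence of continua of finite orbits. Theorem~\ref{thm:degree} is proved in Section~\ref{sec:graphs}, the horseshoe theorem in Section~\ref{sec:horse}, and Theorem~\ref{thm:tame} in Section~\ref{sec:tame}. The appendix contains Theorem~\ref{thm:counter} and the other examples on sharpness.

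\section{Preliminaries}\label{sec:prel}

A {\em map} is a continuous function, and a {\em continuum} is a compact connected metric space. As in \cite{AM-strong,AM-kin}, the commuting maps $f,g\colon X\to X$ are always assumed to be onto. A {\em graph} is a continuum which is a finite union of arcs meeting only at endpoints. A map of a graph is {\em piecewise monotone} if the graph is a finite union of arcs on each of which the map is one-to-one. Compositions of such maps are again piecewise monotone. Measures are Borel probability measures.

Finite products carry the maximum metric. For $S\subset X^k$, let $s(S,\eps)$ be the largest cardinality of a subset of $S$ whose points are more than $\eps$ apart. Thus $S$ is covered by $s(S,\eps)$ closed balls of radius $\eps$. If $F$ is a map or a set-valued function with closed graph, and $Orb_n(F)$ is the set of $(x_1,\ldots,x_n)$ with $x_{i+1}\in F(x_i)$ for all $i<n$, then
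$$\Ent(F)=\lim_{\eps\to0}\limsup_{n\to\infty}\frac1n\log s(Orb_n(F),\eps).$$

We will work with the sets
$$O_n=O_n(f,g)=\{(f^n(t),f^{n-1}(g(t)),\ldots,g^n(t)): t\in X\}\subset X^{n+1}.$$
They have the following properties.
\begin{itemize}
\item[(O1)] $O_n$ is a continuum, and each coordinate projection maps it onto $X$.
\item[(O2)] Any $m+1$ consecutive entries of an element of $O_n$ form an element of $O_m$. Every element of $O_n$ can be extended, on whichever side we choose, to an element of $O_{n+1}$.
\item[(O3)] If $(x_0,\ldots,x_n)\in O_n$, then $g(x_i)=f(x_{i+1})$ for $i<n$.
\item[(O4)] The last entries of the elements of $O_n$ starting at $x$ form the set $g^n(f^{-n}(x))$. The first entries of those ending at $x$ form the set $f^n(g^{-n}(x))$.
\end{itemize}
For the extension in (O2), write $t=f(t')$ or $t=g(t')$. The other assertions are immediate.

\begin{lemma}\label{lem:On}
We have
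$$\Ent(\Psi_{f,g})=\lim_{\eps\to0}\limsup_{n\to\infty}\frac1n\log s(O_n,\eps).$$
Moreover, $\Ent(\Psi_{f,g})=\Ent(\Psi_{g,f})$, and $\Ent(\Psi_{f^k,g^k})=k\Ent(\Psi_{f,g})$ for $k\in\N$. If $g=\phi\circ f$ for a map $\phi$ commuting with $f$, then $\Ent(\Psi_{f,g})=\Ent(\phi)$.
\end{lemma}
\begin{proof}
Let $\pi_i$ be the coordinate projections of $\varprojlim(X,f)$; they are onto. For $0\leq j\leq n$ we have $\pi_i(\Psi^j(\xi))=f^{n-j}(g^j(\pi_{i+n}(\xi)))$. Hence, for every $i$, applying $\pi_i$ to each entry maps $Orb_{n+1}(\Psi)$ onto $O_n$. Uniform continuity of $\pi_0$ gives the inequality $\geq$. For the other inequality, note that for every $\eps>0$ there are $i$ and $\delta>0$ such that points more than $\eps$ apart have $\pi_i$-images more than $\delta$ apart.

Interchanging $f$ and $g$ reverses the elements of $O_n$, which gives the symmetry. The homeomorphism $(x_i)_{i\geq0}\mapsto(x_{ki})_{i\geq0}$ conjugates $\Psi_{f,g}^k$ to $\Psi_{f^k,g^k}$. Finally, if $g=\phi\circ f$, then $O_n=Orb_{n+1}(\phi)$, since $f^n$ is onto.
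\end{proof}

Commuting maps $f,g$ strongly commute exactly when
\begin{equation}\label{eq:lift}
g(x)=f(y)\quad\Longrightarrow\quad f(t)=x\text{ and }g(t)=y\text{ for some }t.
\end{equation}
This condition is symmetric in $f$ and $g$. It passes to every pair $f^i,g^j$, because powers of the commuting set-valued functions $f^{-1}$ and $g$ commute. We will use two known results.

\begin{theorem}[{\cite[Proposition~3.5]{AM}}]\label{thm:AM}
If $f,g$ strongly commute, then $\Ent(\Psi)=\Ent(g\circ f^{-1})$.
\end{theorem}

\begin{theorem}[{\cite{Mis}; see \cite[Theorem~4.7]{Ruette}}]\label{thm:Mis}
Let $\phi\colon I\to I$ be a map and $0<\beta<\Ent(\phi)$. For arbitrarily large $n$ there are $N\geq e^{\beta n}$ pairwise disjoint closed intervals $J_1,\ldots,J_N$ such that $\phi^n(J_a)\supset J_1\cup\dots\cup J_N$ for every $a$.
\end{theorem}

\section{Commuting piecewise monotone graph maps}\label{sec:graphs}

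In this section $X$ is a graph. The upper bound comes from the connectedness of $O_n$ and needs no monotonicity.

\begin{lemma}\label{lem:span}
Let $Q\subset X$ be a non-empty finite set such that the components of $X\setminus Q$ have diameter at most $\eps$. Let $S_n$ consist of the elements of $O_n$ with at least one entry in $Q$. Then $s(O_n,2\eps)\leq|S_n|$.
\end{lemma}
\begin{proof}
It suffices to show that each $x\in O_n\setminus S_n$ is within $\eps$ of a point of $S_n$. Let $B_i$ be the component of $X\setminus Q$ containing $x_i$. The open set $B=B_0\times\dots\times B_n$ contains $x$, and by (O1) it does not contain $O_n$. Since $O_n$ is connected, it contains a boundary point of $B$. That point has an entry in $Q$ and is within $\eps$ of $x$.
\end{proof}

\begin{proposition}\label{prop:upperD}
For any commuting surjections $f,g$ of a graph and any $k\in\N$, we have $\Ent(\Psi)\leq\frac1k\log D_k$.
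\end{proposition}
\begin{proof}
A set $Q$ as in Lemma~\ref{lem:span} exists for every $\eps>0$. To specify an element of $S_n$, choose an index $i$ and the entry $x_i\in Q$, and then choose the other entries one at a time, moving away from $i$. By (O2) and (O4), there are at most $D_1$ choices at each step. So $|S_n|\leq(n+1)|Q|D_1^n$, and Lemma~\ref{lem:On} gives $\Ent(\Psi)\leq\log D_1$. Now apply this to $f^k,g^k$.
\end{proof}

\begin{proposition}\label{prop:lowerD}
There is a constant $V$, depending only on the graph, such that for all commuting piecewise monotone surjections $f,g$,
$$\limsup_{n\to\infty}\frac1n\log D_n\leq\Ent(\Psi)+\log V.$$
\end{proposition}
\begin{proof}
Let $V\geq2$ bound the valences of the points of $X$. Every point has a neighborhood consisting of at most $V$ arcs, on each of which $f$ and $g$ are one-to-one. By compactness, there is $\eps>0$ such that both maps are at most $V$-to-one on every closed ball of radius $\eps$.

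Fix $x\in X$ and a closed $\eps$-ball in $X^{n+1}$. By (O3), the entry $x_i$ of an element of $O_n$ determines $f(x_{i+1})$. Hence the ball contains at most $V^n$ elements of $O_n$ starting at $x$. By (O4), $|g^n(f^{-n}(x))|\leq V^ns(O_n,\eps)$. The same holds with $f$ and $g$ interchanged, and Lemma~\ref{lem:On} completes the proof.
\end{proof}

\begin{theorem}\label{thm:degree}
If $f,g$ are commuting piecewise monotone surjections of a graph, then
$$\Ent(\Psi)=\lim_{n\to\infty}\frac1n\log D_n=\inf_{n\in\N}\frac1n\log D_n.$$
\end{theorem}
\begin{proof}
The numbers $D_n$ are finite, and $D_{n+m}\leq D_nD_m$ by (O2) and (O4). So the limit exists and equals the infimum; call it $d$. Proposition~\ref{prop:upperD} gives $\Ent(\Psi)\leq d$. Proposition~\ref{prop:lowerD} for $f^k,g^k$ gives $kd\leq k\Ent(\Psi)+\log V$. Divide by $k$ and let $k\to\infty$.
\end{proof}

\begin{corollary}\label{cor:bounds}
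Let $f,g$ be as in Theorem~\ref{thm:degree}, and put
$$H=\max\{\Ent(f),\Ent(g)\},\qquad M_n=\max_{x,y}|f^{-n}(x)\cap g^{-n}(y)|.$$
Then
$$H-\liminf_{n\to\infty}\frac1n\log M_n\leq\Ent(\Psi)\leq H,$$
and \eqref{eq:bounds} holds. If $f$ and $g$ strongly commute, then \eqref{eq:max} holds.
\end{corollary}
\begin{proof}
For $\phi\in\{f,g\}$ let $P_n(\phi)=\max_x|\phi^{-n}(x)|$. Theorem~\ref{thm:degree} for the pair $\mathrm{id},\phi$, together with Lemma~\ref{lem:On}, shows that $\frac1n\log P_n(\phi)\to\Ent(\phi)$. The map $g^n$ is at most $M_n$-to-one on $f^{-n}(x)$, and so is $f^n$ on $g^{-n}(x)$. Therefore
$$D_n\leq\max\{P_n(f),P_n(g)\}\leq M_nD_n,$$
which proves the first claim. Since $M_n\leq\min\{P_n(f),P_n(g)\}$, we get \eqref{eq:bounds}. For strongly commuting maps, $g^n(f^{-n}(x))=f^{-n}(g^n(x))$ and $f^n(g^{-n}(x))=g^{-n}(f^n(x))$. As the maps are onto, $D_n=\max\{P_n(f),P_n(g)\}$. Together with Theorem~\ref{thm:AM}, this gives \eqref{eq:max}.
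\end{proof}

\begin{example}
Let $f=h^a\circ\phi^n$ and $g=h^b\circ\phi^m$ be kin, where $\phi$ is a piecewise monotone surjection of a graph and $m\geq n$. Then $g^k\circ f^{-k}=h^{k(b-a)}\circ\phi^{k(m-n)}$, so $D_k=P_{k(m-n)}(\phi)$ and $\Ent(\Psi)=(m-n)\Ent(\phi)$. On the interval this is the formula of \cite{AM-kin}.
\end{example}

\section{Horseshoes for diagonal maps}\label{sec:horse}

In this section $f,g\colon I\to I$ are arbitrary commuting surjections.

\begin{definition}\label{def:horse}
Let $\beta>0$. The ordered pair $(f,g)$ has a {\em $\beta$-horseshoe} if there are a non-empty closed interval $J$, possibly a point, and $L\in\N$ such that for every $y\in J$ there is $n\in\{1,\ldots,L\}$ with
$$|g^{-n}(y)\cap f^{-n}(J)|\geq e^{\beta n}.$$
\end{definition}

We will show that one of $(f,g)$, $(g,f)$ has a $\beta$-horseshoe whenever $0<\beta<\Ent(\Psi)$. Until the final theorem we assume more, namely that we can fix a number $\gamma$ with
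\begin{equation}\label{eq:gamma}
\beta+\log4<\gamma<\Ent(\Psi).
\end{equation}

Let $\Sigma\subset I^{\Z}$ be the compact set of sequences $x$ with $(x_i,\ldots,x_j)\in O_{j-i}$ for all $i\leq j$, and let $\sigma$ be the shift, $(\sigma x)_i=x_{i+1}$. By (O2), every element of $O_n$ occurs in a point of $\Sigma$, so $\Ent(\sigma)>\gamma$. The variational principle gives an ergodic measure $\mu$ on $\Sigma$ with $h_\mu(\sigma)>\gamma$. (See \cite{Petersen} for the ergodic theory used here.) Let $\nu$ be the distribution of $x_0$.

Since $x_0$ and its shifts generate the Borel sets, there is a finite partition $\A$ of $I$ into non-degenerate intervals, called {\em cells}, such that the process $(A(x_i))_{i\in\Z}$ has entropy greater than $\gamma$. Here $A(y)$ is the cell containing $y$. If $\nu$ has no atoms, we merge null cells with adjacent ones, so that every cell has positive measure. In any case $|\A|>4$, by \eqref{eq:gamma}. For a cell $A$, let $\widehat A$ be the closure of the union of $A$ and the cells adjacent to it. Then $\widehat A\neq I$, and a point belongs to $\widehat A$ for at most four cells $A$.

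The {\em name} of $x\in\Sigma$ on $[i,j]$ is $(A(x_i),\ldots,A(x_j))$. Let $Z_{i,j}(x)$ be the set of points with the same name on $[i,j]$ as $x$. By the Shannon--McMillan--Breiman theorem for $\sigma$ and $\sigma^{-1}$, for almost every $x$ and all sufficiently large $n$,
\begin{equation}\label{eq:SMB}
\mu(Z_{0,n}(x))\leq e^{-\gamma n}\quad\text{and}\quad\mu(Z_{-n,0}(x))\leq e^{-\gamma n}.
\end{equation}

Let $K_{i,j}(x)$ be the component containing $(x_i,\ldots,x_j)$ of the compact set
$$O_{j-i}\cap\big(\widehat{A(x_i)}\times\dots\times\widehat{A(x_j)}\big).$$
If $[i',j']\subset[i,j]$, then deleting coordinates maps $K_{i,j}(x)$ into $K_{i',j'}(x)$. Let $R_m(x)$ be the projection of $K_{-m,0}(x)$ to its last coordinate, and $R_m^*(x)$ the projection of $K_{0,m}(x)$ to its first coordinate. These are closed intervals containing $x_0$, and they decrease with $m$. Denote their intersections over $m$ by $R_\infty(x)$ and $R^*_\infty(x)$. The endpoints of all these intervals are Borel functions of $x$, because there are finitely many names of each length and the components of a compact set vary upper semi-continuously. Reversing time interchanges $f$ with $g$, and $R_m$ with $R_m^*$.

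\begin{lemma}\label{lem:names}
Let $y\in I$, $J\subset I$, $n\in\N$ and $m\in\N\cup\{\infty\}$. Suppose that every point $x$ of a set $\Lambda\subset\Sigma$ satisfies
$$y\in R_{n+m}(x)\quad\text{and}\quad R_m(\sigma^{-n}x)\subset J.$$
If the points of $\Lambda$ have at least $N$ different names on $[-n,0]$, then $|g^{-n}(y)\cap f^{-n}(J)|\geq 4^{-n-1}N$.
\end{lemma}
\begin{proof}
For each $x\in\Lambda$ there is $z=(z_{-n},\ldots,z_0)\in K_{-n,0}(x)$ with $z_0=y$ and $z_{-n}\in R_m(\sigma^{-n}x)$. Indeed, if $m$ is finite, take the last $n+1$ entries of an element of $K_{-n-m,0}(x)$ ending at $y$; the first $m+1$ entries of that element form a point of $K_{-m,0}(\sigma^{-n}x)$. If $m=\infty$, take a limit point of the sequences $z$ obtained for finite $m$.

A given $z$ can arise from at most $4^{n+1}$ names. Thus at least $4^{-n-1}N$ elements of $O_n$ start in $J$ and end at $y$. They come from distinct points $t$ with $f^n(t)\in J$ and $g^n(t)=y$.
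\end{proof}

There are two cases, according to whether the intervals $R_\infty(x)$ overlap with positive probability.

\begin{lemma}\label{lem:case1}
If there is $c\in I$ such that $C=\{x: c\in R_\infty(x)\}$ has positive measure, then $(f,g)$ has a $\beta$-horseshoe.
\end{lemma}
\begin{proof}
Put $p=\mu(C)$, write $R_\infty(x)=[u(x),v(x)]$, and let
\begin{align*}
a&=\inf\big\{t: \mu\{x\in C: u(x)\leq t\}\geq p/3\big\},\\
b&=\sup\big\{t: \mu\{x\in C: v(x)\geq t\}\geq p/3\big\}.
\end{align*}
Then $a\leq c\leq b$; let $J=[a,b]$. The sets $C^-=\{x\in C: u(x)\leq a\}$ and $C^+=\{x\in C: v(x)\geq b\}$ have measure at least $p/3$. The sets defined by the corresponding strict inequalities have measure at most $p/3$. Hence $S=\{x: R_\infty(x)\subset J\}$ also has measure at least $p/3$.

By ergodicity, the Ces\`aro averages of $\mu(C^+\cap\sigma^nS)$ tend to $\mu(C^+)\mu(S)\geq p^2/9$. By \eqref{eq:SMB}, it follows that for infinitely many $n$ the set
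$$\Lambda=\{x\in C^+\cap\sigma^nS: \mu(Z_{-n,0}(x))\leq e^{-\gamma n}\}$$
has measure at least $p^2/10$. Its points then have at least $p^2e^{\gamma n}/10$ names on $[-n,0]$. For $x\in\Lambda$ we have $[c,b]\subset R_\infty(x)$ and $R_\infty(\sigma^{-n}x)\subset J$. Lemma~\ref{lem:names} with $m=\infty$ gives
$$|g^{-n}(y)\cap f^{-n}(J)|\geq\frac{p^2}{40}\,e^{(\gamma-\log4)n}\quad\text{for all }y\in[c,b].$$
Fix one such $n$ so large that the right side exceeds $e^{\beta n}$. In the same way, $C^-$ gives a value of $n$ which works for all $y\in[a,c]$. Let $L$ be the larger of the two values.
\end{proof}

\begin{lemma}\label{lem:case2}
Suppose that $\mu\{x: c\in R_\infty(x)\cup R^*_\infty(x)\}=0$ for every $c\in I$. Then $(f,g)$ or $(g,f)$ has a $\beta$-horseshoe.
\end{lemma}
\begin{proof}
Since $x_0\in R_\infty(x)$, the measure $\nu$ has no atoms, so the interior of every cell has positive measure. Letting $c$ run over the rationals, we see that $R_\infty(x)=R^*_\infty(x)=\{x_0\}$ for almost every $x$. Thus we can fix $m\in\N$ such that, for every cell $A$, both $\{x: R_m(x)\subset\overline A\}$ and $\{x: R^*_m(x)\subset\overline A\}$ have positive measure.

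For $m'>m$, let $T$ be the set of $x$ such that
\begin{itemize}
\item[(a)] $\mu(Z_{0,i}(x))\leq e^{-\gamma i}$ for all $i\geq m'$, and
\item[(b)] for every cell $A$ there is $j\in\{m,\ldots,m'\}$ with $R_m(\sigma^jx)\subset\overline A$.
\end{itemize}
Define $T^*$ in the same way, using $Z_{-i,0}(x)$ and $R_m^*(\sigma^{-j}x)$. By \eqref{eq:SMB} and ergodicity, we can fix $m'$ so that both sets have measure greater than $3/4$.

Let $r>2m'$ and $x\in T\cap\sigma^{-r}T^*$. By (O1), $K_{0,r}(x)$ is a component of a proper closed subset of the continuum $O_r$. By the boundary bumping theorem \cite[Chapter~V]{Nadler}, it meets the boundary of that subset. So for some $i\in\{0,\ldots,r\}$, the $i$th projection of $K_{0,r}(x)$ contains a boundary point of $\widehat{A(x_i)}$ relative to $I$. This projection is a closed interval containing $x_i$, so it contains $\overline A$ for a cell $A$ adjacent to $A(x_i)$. Consequently,
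\begin{equation}\label{eq:pivot}
\overline A\subset R_i(\sigma^ix)\cap R^*_{r-i}(\sigma^ix).
\end{equation}
As $\mu(T\cap\sigma^{-r}T^*)>1/2$, a single pair $i,A$ satisfies \eqref{eq:pivot} on a subset of measure at least $1/(2(r+1)|\A|)$.

Suppose that $i\geq r/2$. By (b), there are $j\in\{m,\ldots,m'\}$ and $\Lambda\subset T$ with
$$\mu(\Lambda)\geq\frac1{2(r+1)|\A|m'},$$
such that every $x\in\Lambda$ satisfies \eqref{eq:pivot} and $R_m(\sigma^jx)\subset\overline A$. Put $n=i-j$. By (a), the points of $\Lambda$ have at least $\mu(\Lambda)e^{\gamma i}$ names on $[0,i]$, and hence at least $\mu(\Lambda)e^{\gamma n}|\A|^{-m'}$ names on $[j,i]$. Since $n+m\leq i$, we have $\overline A\subset R_{n+m}(\sigma^ix)$ for $x\in\Lambda$. Lemma~\ref{lem:names}, applied to $\sigma^i\Lambda$ and $J=\overline A$, gives
$$|g^{-n}(y)\cap f^{-n}(J)|\geq\frac{e^{(\gamma-\log4)n}}{8(r+1)m'|\A|^{m'+1}}\quad\text{for all }y\in J.$$
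Here $n\geq r/2-m'$, so the right side exceeds $e^{\beta n}$ if $r$ was chosen large enough. Thus $(f,g)$ has a $\beta$-horseshoe.

If $i<r/2$, the same argument in reversed time, starting from $\sigma^rx\in T^*$ and $\overline A\subset R^*_{r-i}(\sigma^ix)$, gives a $\beta$-horseshoe for $(g,f)$.
\end{proof}

\begin{theorem}\label{thm:horseshoe}
Let $f,g\colon I\to I$ be commuting surjections and let $0<\beta<\Ent(\Psi)$. Then $(f,g)$ or $(g,f)$ has a $\beta$-horseshoe.
\end{theorem}
\begin{proof}
A $k\beta$-horseshoe of $(f^k,g^k)$ is a $\beta$-horseshoe of $(f,g)$, and $k\beta+\log4<\Ent(\Psi_{f^k,g^k})$ for large $k$. So we may assume \eqref{eq:gamma}. Then Lemma~\ref{lem:case1}, its time reversal, or Lemma~\ref{lem:case2} applies.
\end{proof}

\section{Strongly commuting tame maps}\label{sec:tame}

Strong commutativity turns trees of backward orbits of $g$ into trees of backward orbits of $g\circ f^{-1}$, and conversely. Distinct branches stay distinct, but they may come very close together. The following condition ensures that enough of them remain separated.

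\begin{definition}
For a map $\phi\colon I\to I$, let $W(\phi)$ be the closed set of points with no interval neighborhood on which $\phi$ is piecewise monotone. We call $\phi$ {\em tame} if every ergodic invariant measure $\rho$ with $\rho(W(\phi))>0$ is supported on an attracting periodic orbit.
\end{definition}

Here a periodic orbit is {\em attracting} if it has arbitrarily small forward invariant neighborhoods and its {\em basin}, the set of points whose orbits converge to it, is open.

\begin{lemma}\label{lem:C1}
Piecewise monotone maps and $C^1$ maps are tame. Iterates of tame maps are tame.
\end{lemma}
\begin{proof}
For piecewise monotone maps $W(\phi)=\emptyset$. Let $\phi$ be $C^1$, and let $\rho$ be ergodic with $\rho(W(\phi))>0$. Since $\phi'$ vanishes on $W(\phi)$, we have $\int\log|\phi'|\,d\rho=-\infty$. We recall the standard argument that this forces an attracting orbit. The functions
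$$\ell_r(x)=\max\Big\{r,\ \max_{|y-x|\leq r}|\phi'(y)|\Big\}$$
decrease to $|\phi'|$ as $r\downarrow0$, so $\int\log\ell_r\,d\rho<0$ for some $r>0$. Take a recurrent point $x$ which is generic for $\rho$. Then $\lambda_k=\prod_{j=0}^{k-1}\ell_r(\phi^j(x))$ tends to $0$. Put $\delta=r/\sup_{k\geq0}\lambda_k$ and $B=[x-\delta,x+\delta]\cap I$. By induction, $|(\phi^k)'|\leq\lambda_k$ on $B$ for every $k$. Choose $k$ with $\lambda_k<1/2$ and $|\phi^k(x)-x|<\delta/2$. Then $\phi^k$ contracts $B$ into itself. So the orbit of $x$ converges to an attracting periodic orbit, and this orbit supports $\rho$.

Now let $\phi$ be tame, and let $\rho$ be ergodic for $\phi^n$ with $\rho(W(\phi^n))>0$. Since $W(\phi^n)\subset\bigcup_{j=0}^{n-1}\phi^{-j}(W(\phi))$, the $\phi$-ergodic measure $\frac1n\sum_{j=0}^{n-1}\phi^j_*\rho$ gives positive mass to $W(\phi)$. It is therefore supported on an attracting periodic orbit of $\phi$, which is a union of attracting periodic orbits of $\phi^n$. One of them supports $\rho$.
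\end{proof}

\begin{lemma}\label{lem:rare}
Let $\phi$ be tame, let $Z\subset I$ be a compact set which meets no attracting periodic orbit, and let $\eta>0$. There are an open set $U\supset W(\phi)$ and $k_0\in\N$ such that, if $k\geq k_0$ and $x,\phi(x),\ldots,\phi^{k-1}(x)$ all lie in $Z$, then at most $\eta k$ of these terms lie in $U$.
\end{lemma}
\begin{proof}
If $W(\phi)$ is empty, take $U=\emptyset$. Otherwise let $U_j$ be its open $1/j$-neighborhood. If the lemma fails, then for every $j$ there is an orbit segment in $Z$, of length at least $j$, with more than a fraction $\eta$ of its terms in $U_j$. Let $\rho$ be a weak limit point of the empirical measures of these segments. It is invariant, it is supported in $Z$, and $\rho(\overline{U_j})\geq\eta$ for every $j$. Hence $\rho(W(\phi))\geq\eta$. Some ergodic component of $\rho$ is then supported in $Z$ and gives positive mass to $W(\phi)$, contrary to tameness.
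\end{proof}

\begin{lemma}\label{lem:count}
Let $\phi\colon I\to I$ be a map and let $U\supset W(\phi)$ be open. There is $\eps>0$ with the following property. Let $k,M\in\N$ and $\eta>0$, and let $S$ be a set of sequences $(z_0,\ldots,z_k)$ with a common first term, such that
\begin{itemize}
\item[(i)] each initial segment $(z_0,\ldots,z_{j-1})$ is followed in $S$ by at most $M$ values of $z_j$, all with the same image under $\phi$;
\item[(ii)] each sequence in $S$ has $z_j\in U$ for at most $\eta k$ indices $j\geq1$.
\end{itemize}
Then $s(S,\eps)\geq4^{-k}M^{-\eta k}|S|$.
\end{lemma}
\begin{proof}
Each point of the compact set $I\setminus U$ has a neighborhood on which $\phi$ is at most two-to-one. Choose $\eps$ so that $\phi$ is at most two-to-one on every interval of length at most $2\eps$ which meets $I\setminus U$.

We count the elements of $S$ in a closed $\eps$-ball. There are at most $2^k$ possibilities for the set of indices $j\geq1$ with $z_j\in U$. Fix this set and choose the terms in order. There are at most $M$ choices at each index in the set, and at most two at each other index. So the ball contains at most $4^kM^{\eta k}$ elements of $S$. Since $s(S,\eps)$ such balls cover $S$, the lemma follows.
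\end{proof}

The lower bound needs tameness of only one of the maps.

\begin{proposition}\label{prop:lower}
If $f,g\colon I\to I$ are strongly commuting surjections and $g$ is tame, then $\Ent(\Psi)\geq\Ent(g)$.
\end{proposition}
\begin{proof}
Suppose that there are disjoint closed intervals $J_1,\ldots,J_N$, $N\geq2$, each of whose $g$-images contains their union. We will prove that
\begin{equation}\label{eq:N4}
\Ent(\Psi)\geq\log N-\log4.
\end{equation}
This suffices. Indeed, if $0<\beta<\Ent(g)$, then Theorem~\ref{thm:Mis} and \eqref{eq:N4} for $f^n,g^n$ give $n\Ent(\Psi)\geq\beta n-\log4$ for arbitrarily large $n$.

On the set of points whose $g$-orbits stay in $\bigcup_aJ_a$, the itinerary map is a semiconjugacy onto the full $N$-shift. So this set contains a point $z^0_\emptyset$ with infinite $\omega$-limit set under $g$. For finite words $w$ over $\{1,\ldots,N\}$ and letters $a$, choose recursively $z^0_{wa}\in J_a$ with $g(z^0_{wa})=z^0_w$. We lift this tree repeatedly through $f$, to obtain points $z^i_w$, $i\geq0$, with
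\begin{equation}\label{eq:grid}
f(z^{i+1}_w)=z^i_w\quad\text{and}\quad g(z^i_{wa})=z^i_w.
\end{equation}
Given the $i$th tree, let $z^{i+1}_\emptyset$ be any $f$-preimage of $z^i_\emptyset$. Once $z^{i+1}_w$ is chosen, we have $g(z^i_{wa})=f(z^{i+1}_w)$, and \eqref{eq:lift} provides $z^{i+1}_{wa}$. For fixed $i$ and $w$, the $N$ points $z^i_{wa}$ are distinct, since $f^i(z^i_{wa})\in J_a$.

Let $Z$ be the complement of the union of the basins of all attracting periodic orbits of $g$. The map $f^i\circ g^{|w|}$ commutes with $g$ and sends $z^i_w$ to $z^0_\emptyset$. Hence $z^i_w$ has infinite $\omega$-limit set, and so $z^i_w\in Z$. Given $\eta>0$, take $U$ and $k_0$ from Lemma~\ref{lem:rare}, and then $\eps$ from Lemma~\ref{lem:count}, both for $\phi=g$.

Let $k\geq k_0$, let $w$ be a word of length $k$, and write $w|j$ for its prefix of length $j$. For $k\leq q<2k$ consider the sequence
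$$\zeta^q(w)=\big(z^q_{w|0},\,z^{q-1}_{w|1},\ldots,z^{q-k}_{w|k}\big).$$
By \eqref{eq:grid}, the $g$-image of each term equals the $f$-image of the preceding term. So $\zeta^q(w)$, read backwards, is an orbit of $f^{-1}\circ g=g\circ f^{-1}$.

For each $i$, the points $z^i_{w|k},\ldots,z^i_{w|1}$ form a $g$-orbit segment in $Z$, so at most $\eta k$ of them lie in $U$. Summing over $0\leq i<2k$, we find that the $k$ sequences $\zeta^q(w)$ together have at most $2\eta k^2$ non-initial terms in $U$. Hence there is $q$ for which the average over $w$ of the number of such terms in $\zeta^q(w)$ is at most $2\eta k$. For at least half of the words, that number is at most $4\eta k$.

The sequences $\zeta^q(w)$ for these words are distinct, and they satisfy (i) of Lemma~\ref{lem:count} with $M=N$. Thus
$$s\big(Orb_{k+1}(g\circ f^{-1}),\eps\big)\geq\tfrac12\,4^{-k}N^{(1-4\eta)k}.$$
Let $k\to\infty$ and then $\eta\to0$. By Theorem~\ref{thm:AM}, we obtain \eqref{eq:N4}.
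\end{proof}

\begin{proposition}\label{prop:upper}
Let $f,g\colon I\to I$ be strongly commuting surjections. If $g$ is tame and $(f,g)$ has a $\beta$-horseshoe, then $\Ent(g)\geq\beta-\log4$.
\end{proposition}
\begin{proof}
Take $J$ and $L$ as in Definition~\ref{def:horse}, and let $Y=\bigcup_{i\geq0}f^{-i}(J)$. We claim that for every $z\in Y$ there are $n(z)\in\{1,\ldots,L\}$ and a set
$$P(z)\subset g^{-n(z)}(z)\cap Y\quad\text{with}\quad|P(z)|=\lceil e^{\beta n(z)}\rceil.$$
Indeed, choose $i$ with $y=f^i(z)\in J$, and let $n$ be given by Definition~\ref{def:horse} for $y$. For every $t\in g^{-n}(y)\cap f^{-n}(J)$ we have $g^n(t)=f^i(z)$. By \eqref{eq:lift} for $f^i,g^n$, there is $t'$ with $f^i(t')=t$ and $g^n(t')=z$. These points lie in $Y$, and different $t$ give different $t'$. This proves the claim. Fix $n(z)$ and $P(z)$ for every $z\in Y$.

Starting at $z\in Y$, build backward $g$-orbits as follows. Choose $z'\in P(z)$, follow the backward orbit of $n(z)$ steps from $z$ to $z'$, and repeat from $z'$. Let $S_k(z)$ be the set of initial segments $(z_0,\ldots,z_k)$ so obtained. Then
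$$|S_k(z)|\geq e^{\beta(k-L)}.$$
This is trivial for $k\leq L$, and for $k>L$ it follows by induction from $|S_k(z)|=\sum_{z'\in P(z)}|S_{k-n(z)}(z')|$. An initial segment determines the times and the points at which choices have been made. Its next term is determined by the most recent choice. Thus $S_k(z)$ satisfies (i) of Lemma~\ref{lem:count} with $\phi=g$ and $M=\lceil e^{\beta L}\rceil$.

Each $P(z)$ has at least two points, and at most one of them is $g$-periodic. So we can fix a non-periodic $z\in Y$. Every attracting periodic orbit of $g$ has a forward invariant neighborhood which omits $z$, and therefore omits all iterated preimages of $z$. Hence Lemma~\ref{lem:rare} applies to the closure $Z$ of $\bigcup_{k\geq0}g^{-k}(z)$. By Lemmas~\ref{lem:rare} and~\ref{lem:count}, for each $\eta>0$ there is $\eps>0$ such that
$$s(Orb_{k+1}(g),\eps)\geq s(S_k(z),\eps)\geq4^{-k}M^{-\eta k}e^{\beta(k-L)}$$
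for all large $k$. Let $k\to\infty$ and then $\eta\to0$.
\end{proof}

\begin{theorem}\label{thm:tame}
If $f,g\colon I\to I$ are strongly commuting tame surjections, then
$$\Ent(\Psi)=\Ent(g\circ f^{-1})=\max\{\Ent(f),\Ent(g)\}.$$
In particular, this holds if each of $f,g$ is either $C^1$ or piecewise monotone.
\end{theorem}
\begin{proof}
The first equality is Theorem~\ref{thm:AM}. Let $H$ denote the maximum. Proposition~\ref{prop:lower} and the symmetry in Lemma~\ref{lem:On} give $\Ent(\Psi)\geq H$. Theorem~\ref{thm:horseshoe} and Proposition~\ref{prop:upper} give $\Ent(\Psi)\leq H+\log4$. By Lemma~\ref{lem:C1}, the latter bound also applies to $f^k,g^k$, so $k\Ent(\Psi)\leq kH+\log4$ for every $k$. Hence $\Ent(\Psi)\leq H$.
\end{proof}

\begin{remark}
Theorems~\ref{thm:degree} and~\ref{thm:tame} relax strong commutativity and piecewise monotonicity separately. We do not know whether \eqref{eq:bounds} holds for $C^1$ maps which merely commute. Theorem~\ref{thm:horseshoe} applies to such maps, but the lifting of trees in this section uses \eqref{eq:lift}.
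\end{remark}

\appendix

\section{Examples}

Call $(\Ent(f),\Ent(g),\Ent(\Psi_{f,g}))$ the {\em triple} of the pair $f,g$. Finitely many commuting pairs on $I$ whose maps fix $0$ and $1$ can be {\em glued}: divide $I$ into intervals and place an affinely rescaled copy of one pair on each. The set $O_n$ of the glued pair is the union of those of the pieces. By Lemma~\ref{lem:On}, its triple is the coordinatewise maximum of their triples.

The first construction uses a translation to carry copies of a chaotic map off to infinity. For earlier examples of this kind of behavior of entropy under composition of commuting maps, see Goodwyn \cite{Goodwyn}.

\begin{theorem}\label{thm:counter}
Every $(a,b,c)\in[0,\infty)^3$ is the triple of a pair of strongly commuting surjections of $I$ which are everywhere differentiable, have bounded derivatives, and are $C^\infty$ outside a set of four points.
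\end{theorem}
\begin{proof}
For every $t\geq0$ there is a $C^\infty$ map $w_t\colon I\to I$ of entropy $t$ which is the identity near $0$ and $1$. To see this, join the identity by a straight segment to such a map of entropy greater than $t$. Entropy is continuous along the segment, being lower semi-continuous for interval maps \cite{Mis} and upper semi-continuous in the $C^\infty$ topology \cite{Yomdin}. Extend $w_t$ to $\R$ by $w_t(x+1)=w_t(x)+1$. Then $|w_t(x)-x|\leq1$, and $w_t$ commutes with $\tau(x)=x+2$.

Let $\theta(x)=\frac12+\frac1\pi\arctan x$. If $u\colon\R\to\R$ is $C^\infty$, and $u(x)-x$ and $u'$ are bounded, then $\theta\circ u\circ\theta^{-1}$ extends to a surjection $\widetilde u$ of $I$ fixing $0$ and $1$. Its derivative on $(0,1)$ is
$$\widetilde u\,'(\theta(x))=u'(x)\frac{1+x^2}{1+u(x)^2},$$
which is bounded. Since $\theta(-x)=1-\theta(x)\sim1/(\pi x)$ as $x\to\infty$, the map $\widetilde u$ has derivative $1$ at both endpoints.

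The interval $(0,1)$ is a countable union of invariant closed intervals on which $\widetilde w_t$ is conjugate to $w_t|_I$. By the variational principle, $\Ent(\widetilde w_t)=t$. On the other hand, $\tau$ and $\tau\circ w_t$ move every point to the right by at least $1$, and $\tau^{-1}\circ w_t$ moves every point to the left by at least $1$. The corresponding maps of $I$ have non-wandering set $\{0,1\}$, and so zero entropy. By Lemma~\ref{lem:On}, the pairs
$$(\widetilde w_a,\widetilde\tau),\qquad(\widetilde\tau,\widetilde w_b),\qquad(\widetilde\tau,\widetilde\tau\circ\widetilde w_c)$$
have triples $(a,0,0)$, $(0,b,0)$ and $(0,0,c)$. Each pair strongly commutes, because it commutes and one of its maps is a homeomorphism.

Glue the three pairs. Each of the three closed intervals is its own preimage under both glued maps, so \eqref{eq:lift} still holds. The one-sided derivatives at the junctions all equal $1$, so the glued maps have the required regularity.
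\end{proof}

In each of the three pairs above, one map is a homeomorphism. Thus tameness of only one map is not enough in Theorem~\ref{thm:tame}. Next we show that the bounds \eqref{eq:bounds} are optimal.

\begin{proposition}
If $a,b\in[0,\infty)$ and $|a-b|<c\leq\max\{a,b\}$, then $(a,b,c)$ is the triple of a pair of commuting piecewise monotone surjections of $I$.
\end{proposition}
\begin{proof}
For each $t\geq0$ there is a piecewise monotone map $v_t$ of entropy $t$ fixing $0$ and $1$; see \cite[Appendix]{AM}. By symmetry assume $a\geq b$. Then $0\leq a-c<b\leq a$, so there are positive integers $q<p$ with $a-c<qa/p<b$. By Lemma~\ref{lem:On}, the pairs $(v_c,\mathrm{id})$, $(v_b,v_b)$ and $(v_{a/p}^p,v_{a/p}^q)$ have triples $(c,0,c)$, $(b,b,0)$ and $(a,qa/p,a-qa/p)$. Gluing them gives $(a,b,c)$.
\end{proof}

Finally, without strong commutativity the entropy in Theorem~\ref{thm:degree} need not equal that of the set-valued map $g\circ f^{-1}$.

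\begin{example}
Let $T\colon I\to I$ be the symmetric tent map with three full branches and $T(0)=0$. Define $f,g$ on $[-1,1]$ by
$$f(\pm x)=\pm T(x),\qquad g(x)=-T^2(x),\qquad g(-x)=x\qquad(x\in I).$$
These are commuting piecewise monotone surjections with $f^2=g^2$. Hence $D_2=1$ and $\Ent(\Psi)=0$. However, $g\circ f^{-1}$ sends $-\frac12$ to $\{\frac16,\frac12,\frac56\}$, and it sends each of these three points back to $-\frac12$. Therefore $\Ent(g\circ f^{-1})\geq\frac12\log3$.
\end{example}

\end{document}
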